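# Abelian quotients of the continuous cluster category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa and Todorov proved that the continuous cluster category $\mathcal C_\pi$ modulo a cluster is an abelian category of string modules. We give a necessary and sufficient condition for the quotient of $\mathcal C_\pi$ by an arbitrary additive subcategory to be abelian. The criterion holds with the circle replaced by any cyclically ordered set. For compatible sets in $\mathcal C_\pi$ we turn it into an explicit geometric classification and identify each abelian quotient with a category of string modules. There are continuum many inequivalent such quotients, whereas clusters give one. We also determine which triangulations of the $\infty$-gon with a split fountain have abelian quotient.

## 1. Introduction

### 1.1 Previous results

A cluster category modulo a cluster-tilting object is a module category [CCS, BMR]. More generally, a triangulated category modulo a cluster-tilting subcategory is abelian [KR, KZ]. Grimeland and Jacobsen [GJ] studied abelian quotients given by representable functors.

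Liu and Zhou [LZ] proved a converse: a nonzero, functorially finite, extension-closed subcategory of a connected 2-Calabi–Yau category has abelian quotient only if it is cluster tilting. Liu, Liu and Zhou [LLZ] characterize abelian quotients of extriangulated categories, assuming two-term approximations and a local finiteness condition.

These results do not cover clusters in the continuous cluster category $\mathcal C_\pi$ of [IT1], which are not functorially finite. Here a *cluster* is a discrete maximal compatible set of indecomposables. The best result I know for $\mathcal C_\pi$ is the following.

**Theorem (Igusa–Todorov [IT2]).** *If $\mathcal T$ is a cluster, then $\mathcal C_\pi/\mathcal T$ is abelian. It is equivalent to the category $\mathrm{Rep}_0\Lambda$ of finite sums of string modules with no infinite directed tail, over the endomorphism algebra $\Lambda$ of $\mathcal T$.*

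All clusters are equivalent under automorphisms of $\mathcal C_\pi$, so this produces a single abelian category. Later work [IRT, IR] studies nondiscrete compatible sets but, to my knowledge, not their quotient categories.

### 1.2 Setting

Fix a field $k$. Let $L$ be a linearly ordered set with an automorphism $\sigma$ such that $x<\sigma x$ for all $x$ and every orbit is unbounded in both directions. Then $Z=L/\sigma$ is a cyclically ordered set, and every cyclically ordered set arises this way.

A *chord* is a two-element subset of $Z$. Chords are the orbits of $\gamma(x,y)=(y,\sigma x)$ on the strip
$$\mathbb S=\{(x,y)\in L^2: x<y<\sigma x\}.$$
We give $L^2$ the product order, and write $]x,y[$ for open intervals. A *rectangle* is a product of two nonempty intervals (convex subsets) of $L$. For $P\le Q$, the *box* $[P,Q]$ is the closed rectangle with these corners.

The $k$-linear category $\mathcal C(Z)$ has as objects the finite direct sums of chords. The morphisms between two chords have as basis the $\gamma$-orbits of boxes $[P,Q]\subset\mathbb S$, where $P$ lifts the source and $Q$ the target. The composite of $[P,Q]$ and $[Q,Q']$ is $[P,Q']$ if this box lies in $\mathbb S$, and is zero otherwise.

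For $L=\mathbb R$ and $\sigma x=x+2\pi$, this is the additive category $\mathcal C_\pi$: the object $M(x,y)$ of [IT2] is our $(x,y+\pi)$. The continuous cluster categories $\mathcal C_c$ are quotients of it by sets of chords. For discrete $Z$, the quotient of $\mathcal C(Z)$ by the chords joining consecutive points is the cluster category of $Z$ constructed in [IT3]. This includes types $A_n$ and $A_\infty$.

For a set of chords $\mathcal T$, let $\mathcal C(Z)/\mathcal T$ be the quotient by the morphisms factoring through $\operatorname{add}\mathcal T$. Put
$$T=(L^2\setminus\mathbb S)\cup\{\text{lifts of chords in }\mathcal T\}.$$
A subset of $L^2$ is *free* if it is disjoint from $T$.

### 1.3 Results

**Definition.** A *waist* of a free vertical segment $\{a\}\times[b,c]$ is an element $m\in[b,c]$ with the following properties.

* **(W1)** If $I$ is an interval containing $a$ and $I\times\{m\}$ is free, then $I\times[b,c]$ is free.
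* **(W2)** If $m>b$, there is $w<a$ with $T\cap([w,a]\times[b,m])=\{(w,m)\}$.
* **(W3)** If $m<c$, there is $e>a$ with $T\cap([a,e]\times[m,c])=\{(e,m)\}$.

**Theorem A.** *Let $Z$ be any cyclically ordered set and $\mathcal T$ any set of chords. Then $\mathcal C(Z)/\mathcal T$ is abelian if and only if every free vertical segment has a waist.*

No compatibility, discreteness or approximation hypothesis is made.

In $\mathcal C_\pi$, two chords are compatible exactly when they do not cross. For a noncrossing set $\mathcal T$, we call its elements *leaves*, and we call the two ends of a leaf *neighbours*. Let $N(p)\subset\,]p,\sigma p[$ be the ordered set of neighbours of $p$. Borrowing a term from [HJ], call $p\in S^1$ a *fountain* if its neighbours accumulate at $p$ from both sides.

**Theorem B.** *Let $\mathcal T$ be a noncrossing set of chords of $S^1$. Then $\mathcal C_\pi/\mathcal T$ is abelian if and only if $\mathcal T$ is a maximal noncrossing set and:*

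* **(F1)** *every point lying on two leaves is a fountain;*
* **(F2)** *every leaf has an end that is a fountain.*

We call such a $\mathcal T$ a *fan lamination*. In a cluster every leaf bounds two triangles, so every end of a leaf is a fountain. Thus clusters are fan laminations.

Let $\mathcal T$ be a fan lamination, and let $\Lambda$ be the full subcategory of $\mathcal C_\pi$ on its leaves. Its nonidentity basis morphisms are $\{p,s\}\to\{p,t\}$, for $p$ a fountain and $s<t$ in $N(p)$. A $\Lambda$-module is a contravariant $k$-linear functor to vector spaces. A *string* is a nonempty set $\Sigma$ of leaves such that:

* **(S1)** any two members are joined by a finite chain in $\Sigma$ in which consecutive leaves share an end;
* **(S2)** for each fountain $p$, the set $\{t:\{p,t\}\in\Sigma\}$ equals $N(p)\cap[s,s'[$ for some $s\le s'$ in $N(p)$;
* **(S3)** $\Sigma$ does not contain all three edges of a triangle.

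The *string module* $k_\Sigma$ has value $k$ on $\Sigma$ and $0$ elsewhere. Basis morphisms between members of $\Sigma$ act as the identity.

**Theorem C.**

1. *For every fan lamination $\mathcal T$ there is an exact, fully faithful functor $\mathcal C_\pi/\mathcal T\to\operatorname{Mod}\Lambda$ whose essential image consists of the finite direct sums of string modules.*
2. *The categories $\mathcal C_\pi/\mathcal T$, for $\mathcal T$ a fan lamination, form exactly $2^{\aleph_0}$ equivalence classes.*

For a cluster, $N(p)\cong\mathbb Z$ for every fountain $p$, and (S2) excludes infinite directed tails. So Theorems B and C contain the theorem of Igusa and Todorov.

Finally, let $\mathcal D$ be the cluster category of the $\infty$-gon, that is, $\mathcal C(\mathbb Z)$ modulo the chords $\{n,n+1\}$. An integer with infinitely many smaller (larger) neighbours is a left (right) fountain. By [HJ, Theorem B], a triangulation is cluster tilting exactly when it is locally finite or some integer is both a left and a right fountain. The remaining triangulations have a *split fountain*: a left fountain $p$ and a right fountain $q>p$.

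**Theorem D.** *If $\mathcal T$ is a triangulation of the $\infty$-gon with a split fountain $p<q$, then $\mathcal D/\mathcal T$ is abelian if and only if $q=p+1$.*

Thus a rigid subcategory of a connected 2-Calabi–Yau category can have abelian quotient without being functorially finite. That hypothesis cannot be dropped from the theorem of Liu and Zhou.

The idea of testing morphisms on "supports", and the functor in Theorem C, come from [IT2]. Our proofs do not use the theorems of that paper.

## 2. Conventions

Write $\mathcal A=\mathcal C(Z)/\mathcal T$. A basis morphism $[P,Q]$ factors through a chord exactly when the box contains a lift of that chord. So it survives in $\mathcal A$ exactly when the box is free.

We regard free points as objects of $\mathcal A$. For $P\le Q$, the notation $P\to Q$ means the basis morphism if $[P,Q]$ is free, and zero otherwise.

A rectangle $I\times J\subset\mathbb S$ satisfies $I<J<\sigma I$, so it contains at most one lift of each chord. Apply this to $[a,b[\,\times[b,\sigma a[$, which contains all targets of basis morphisms from $(a,b)$. It follows that Hom spaces between chords have dimension at most one.

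Put $\hom(U,P)=k$ if $U\le P$ and $[U,P]$ is free, and $\hom(U,P)=0$ otherwise. Then
$$\operatorname{Hom}_{\mathcal A}(U,P)=\bigoplus_j\hom(\gamma^jU,P).$$
This decomposition is respected by the maps $P\to Q$. So for diagrams built from such maps, the universal property of a kernel can be checked using the functors $\hom(U,-)$.

We use two symmetries.

* *Transposition.* The map $\gamma$ preserves $T$ and exchanges vertical and horizontal segments. If all free vertical segments have waists, so do all free horizontal segments, with the coordinates exchanged in (W1)–(W3).
* *Duality.* Reversing the order, that is, reflecting $Z$, replaces $\mathcal A$ by $\mathcal A^{\mathrm{op}}$ and exchanges (W2) and (W3).

## 3. Theorem A: necessity

Suppose $\mathcal A$ is abelian. If $f:X\to Y$ is a nonzero morphism between chords, then $\operatorname{End}(\operatorname{im}f)$ embeds in $\operatorname{Hom}(X,Y)=k$. Hence
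$$\operatorname{im} f\text{ is indecomposable.}\tag{3.1}$$

Let $\{a\}\times[b,c]$ be free. By (3.1), the morphism $(a,b)\to(a,c)$ factors as an epimorphism $(a,b)\to(a,m)$ followed by a monomorphism $i:(a,m)\to(a,c)$, for some $m\in[b,c]$. We show that $m$ is a waist.

Suppose $m<c$. Then $i$ has a nonzero cokernel $q:(a,c)\to C$. Each component of $q$ is a nonzero multiple of a map $(a,c)\to(x_j,y_j)$. Since this map kills $i$, the box $[a,x_j]\times[m,c]$ is not free.

Let $e=\min x_j$, so $e>a$, and let $g$ be the map $(a,c)\to(e,c)$. Then $gi=0$ and $q$ factors through $g$. By the universal property of $q$, the object $C$ is a summand of $(e,c)$. So $g$ is the cokernel of $i$, and $i$ is the kernel of $g$.

Let $(x,y)$ be any point of the nonempty set $T\cap([a,e]\times[m,c])$. The nonzero map $(a,c)\to(x,c)$ kills $i$, so it factors through $g$, which gives $x\ge e$. The nonzero map $(a,y)\to(a,c)$ is killed by $g$, so it factors through $i$, which gives $y\le m$. Thus $(x,y)=(e,m)$. This proves (W3), and (W2) is dual.

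Now let $a\in I$ with $I\times\{m\}$ free. For $u\le a$ in $I$, the map $(u,m)\to(a,m)$ is nonzero. Its composite with the monomorphism $i$ is nonzero, so $[u,a]\times[m,c]$ is free. For $u\ge a$ in $I$, the box $[a,u]\times[m,c]$ is free by (W3), or trivially if $m=c$. So $I\times[m,c]$ is free. Dually $I\times[b,m]$ is free. This proves (W1). ∎

## 4. Theorem A: sufficiency

Throughout this section, every free vertical or horizontal segment has a waist.

### 4.1 Kernels

**Lemma 4.1.** *Let $\{a\}\times[b,c]$ be free with waist $m$, and let $X=(a,b)$. Put $W=0$ if $m=b$. Otherwise put $W=(w,b)$, with $w$ as in (W2). Then for each point $U=(u,v)$,*
$$\hom(U,W)\ne0\iff \hom(U,X)\neq0\text{ and }[u,a]\times[b,c]\text{ is not free}.$$
*Consequently $W\to X$ is the kernel of $X\to(a,c)$.*

*Proof.* If $m=b$, the right-hand condition never holds, by (W1).

Let $m>b$. By (W1) and (W2), $]w,a]\times[b,c]$ is free. So the right-hand condition forces $u\le w$, and then $[U,W]\subset[U,X]$ is free.

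Conversely, suppose $\hom(U,W)\ne0$. The horizontal segment $[w,a]\times\{b\}$ is free. Let $z$ be its waist. Since $[w,a]\times[b,c]$ is not free, (W1) shows that $\{z\}\times[b,c]$ is not free. Hence $z=w$. As $\{w\}\times[v,b]$ is free, (W1) shows that $[w,a]\times[v,b]$ is free. So $[U,X]$ is free. Finally, $[u,a]\times[b,c]$ contains $(w,m)\in T$. ∎

**Proposition 4.2.** *Every morphism of $\mathcal A$ has a kernel and a cokernel.*

*Proof.* By duality it suffices to construct kernels. The kernel of a map to a direct sum can be formed one summand at a time. So consider $f:X\to Y$ with $Y=(x,y)$ a free point.

Summands of $X$ on which $f$ vanishes contribute themselves to the kernel, and we discard them. Lift and rescale the others so that the components of $f$ are maps $X_i\to Y$. If $X_i\le X_j$ with $i\neq j$, an automorphism of $X$ makes the $i$-th component zero. We may therefore assume
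$$X=\bigoplus_{i=1}^rX_i,\qquad X_i=(x_i,y_i),\qquad x_1<\dots<x_r\le x,\qquad y\ge y_1>\dots>y_r,$$
with every $[X_i,Y]$ free.

Let $W_i$ be the kernel of $X_i\to(x_i,y)$ and $S_i$ the kernel of $X_i\to(x,y_i)$, given by Lemma 4.1 and its transpose. For $1\le i<r$ put $M_i=(x_i,y_{i+1})$, and call $i$ a *link* if $[M_i,Y]$ is free. The indices $0$ and $r$ are not links. Define
$$K=\bigoplus_{i\text{ a link}}M_i\ \oplus\bigoplus_{i\text{ not a link}}S_i\ \oplus\bigoplus_{i-1\text{ not a link}}W_i,\tag{4.1}$$
where $1\le i\le r$. Let $\kappa:K\to X$ consist of the maps $(1,-1):M_i\to X_i\oplus X_{i+1}$, $S_i\to X_i$ and $W_i\to X_i$. Then $f\kappa=0$. We show that
$$0\to\hom(U,K)\to\hom(U,X)\to\hom(U,Y)$$
is exact for every $U=(u,v)$. We may assume $U\le Y$. Write $\xi_i$ for the map $U\to X_i$, taken to be zero if $U\not\le X_i$.

*Case 1: $[U,Y]$ is free.* By Lemma 4.1, the $S_i$ and $W_i$ contribute nothing. The indices with $U\le X_i$ form an interval. We have $U\le M_i$ exactly when both $i$ and $i+1$ lie in this interval, and then $i$ is a link. The corresponding differences $\xi_i-\xi_{i+1}$ form a basis of the kernel of $\hom(U,f)$, as required.

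*Case 2: $[U,Y]$ is not free.* We must show that $\hom(U,\kappa)$ is bijective. Let $\Omega$ be the set of $P\in[U,Y]$ for which both $[U,P]$ and $[P,Y]$ are free. The $\xi_i$ with $X_i\in\Omega$ form a basis of $\hom(U,X)$.

For $P=(s,t)\in\Omega$, the rest of $[U,Y]$ is covered by
$$NW(P)=[u,s]\times[t,y],\qquad SE(P)=[s,x]\times[v,t].$$
At least one of these is not free. If the waist of $\{s\}\times[v,y]$ is at most $t$, then $NW(P)$ is free by (W1). If it is at least $t$, then $SE(P)$ is free. So exactly one is not free, and we say accordingly that $P$ has *type* NW or SE.

The nonempty set $T\cap[U,Y]$ then lies strictly northwest, respectively strictly southeast, of $P$. Hence comparable points of $\Omega$ have the same type.

For a link $i$, we claim that
$$M_i\in\Omega\text{ and has type SE}\iff X_i\in\Omega\text{ and has type SE}.$$
The forward implication holds because $[U,X_i]\subset[U,M_i]\cup NW(M_i)$. Conversely, a point of $T\cap SE(X_i)$ does not lie in $[M_i,Y]$, so its height lies in $[v,y_{i+1}[$. Thus $U\le M_i\le X_i$, and the claim follows. By transposition, $M_i$ is a point of $\Omega$ of type NW if and only if $X_{i+1}$ is.

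By Lemma 4.1, $\hom(U,S_i)\neq0$ exactly when $X_i$ is a point of $\Omega$ of type SE. Likewise $\hom(U,W_i)\ne0$ exactly when it is one of type NW. So the basis vectors of $\hom(U,K)$ correspond bijectively to the $X_i\in\Omega$, as follows.

* If $X_i$ has type SE, its vector comes from $S_i$ or $M_i$, and maps to $\xi_i$ or $\xi_i-\xi_{i+1}$.
* If $X_i$ has type NW, its vector comes from $W_i$ or $M_{i-1}$, and maps to $\xi_i$ or $\xi_{i-1}-\xi_i$.

When both terms of a difference are nonzero, the two points have the same type. So the matrix of $\hom(U,\kappa)$ is the direct sum of two triangular matrices with diagonal entries $\pm1$. It is invertible. ∎

### 4.2 Exact functors from maximal rectangles

By Zorn's lemma, every free box lies in a maximal free rectangle. For such a rectangle $R$, define a functor $H_R$ from $\mathcal A$ to finite-dimensional vector spaces as follows. It sends a chord to $k$ if the chord has a lift in $R$, and to $0$ otherwise. It sends a basis morphism to the identity if its box has a lift in $R$, and to zero otherwise. These functors are jointly faithful.

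**Proposition 4.3.** *We have $H_R\cong\varinjlim_{P\in R}\operatorname{Hom}_{\mathcal A}(P,-)$, where $P$ decreases. The functor $H_R$ preserves kernels and cokernels.*

*Proof.* Write $R=I\times J$. For the first assertion it suffices to prove the following: if $P=(a,b)\in R$ and $P\le Q=(x,c)\notin R$, then $[P',Q]$ is not free for some $P'\le P$ in $R$.

By transposition assume $c\notin J$. We may assume that $\{a\}\times[b,c]$ is free, since otherwise $P'=P$ works. Let $m$ be its waist. By maximality $I\times[b,c]$ is not free, so (W1) gives $u\in I$ with $(u,m)\in T$. In particular $m>b$. Take $w$ as in (W2). If $w\in I$, then $P'=(w,b)$ works.

Suppose $w\notin I$. Then $u>w$, so $u>a$ by (W2). The horizontal segment $[w,u]\times\{b\}$ is free. Let $z$ be its waist. If $z\in I$, then $[w,u]\times J$ is free by (W1), contradicting maximality. So $w\le z<a$, and (W3) gives $n>b$ with
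$$T\cap([z,u]\times[b,n])=\{(z,n)\}.$$
Since $(u,m)\in T$, we have $n<m$. But then $(z,n)$ lies in the free set $[w,a]\times[b,m[$, a contradiction.

So $H_R$ is a filtered colimit of representable functors, and therefore preserves kernels. Dually, its $k$-dual is $\varinjlim_{P\in R}\operatorname{Hom}_{\mathcal A}(-,P)$ with $P$ increasing. So $H_R$ preserves cokernels. ∎

**Proposition 4.4.** *If $H_R(f)$ is invertible for every maximal free rectangle $R$, then $f$ is invertible.*

*Proof.* By joint faithfulness, $f:X\to Y$ is monic and epic. By Proposition 4.3, the hypothesis passes to the pullback of $f$ along each indecomposable summand of $Y$. If these pullbacks are invertible, then $f$ is a split epimorphism, hence invertible. So assume $Y=(x,y)$, and use the notation of Proposition 4.2.

Since $f$ is monic, no summands were discarded and $K=0$. By (4.1) there are no links, and all $S_i$ and $W_i$ vanish. Since $f$ is epic, $r\ge1$.

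If $x_1<x$, then $S_1=0$ means that $[x_1,x]\times\{y_1\}$ has waist $x_1$. So (W3) gives $n$ with
$$T\cap([x_1,x]\times[y_1,n])=\{(x_1,n)\}.\tag{4.2}$$
Here $n>y$, because $[X_1,Y]$ is free.

Suppose $r=1$. If $x_1<x$, then $Y\to(x,n)$ is nonzero and kills $f$, which is impossible. So $x_1=x$, and likewise $y_1=y$. Thus $f$ is invertible.

Suppose $r\ge2$. Then (4.2) holds. In the same way, $W_2=0$ gives $e>x$ with
$$T\cap([x_2,e]\times[y_2,y])=\{(e,y_2)\}.\tag{4.3}$$
The segment $\{x\}\times[y_2,n]$ is free. Let $m$ be its waist. By (W1), neither $[x_1,x]\times\{m\}$ nor $[x,e]\times\{m\}$ is free. By (4.2), either $m<y_1$ or $m=n$. By (4.3), either $m=y_2$ or $m>y$. Hence $m\in\{y_2,n\}$.

If $m=n$, the element $w$ of (W2) must be $x_1$. Then $[M_1,Y]$ is free, although there are no links. So $m=y_2$, and the element given by (W3) must be $e$. Thus $[x,e]\times[y,n]$ is free, and $Y\to(e,n)$ is nonzero.

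This map kills $X_1$ because $(x_1,n)\in T$. It kills $X_i$ for $i\ge2$ because $(e,y_2)\in T$. This contradicts the fact that $f$ is epic. ∎

For any morphism $f$, Propositions 4.2 and 4.3 show that the canonical map $\operatorname{coim}f\to\operatorname{im}f$ exists and is inverted by every $H_R$. By Proposition 4.4 it is invertible. So $\mathcal A$ is abelian, and Theorem A is proved. ∎

**Example.** Take a small square in the strip of $\mathcal C_\pi$, with translated and rescaled coordinates $(x,y)$. Let $\mathcal T$ consist of all chords except those in the open diamond $|x|+|y|<1$. For $0<c<1$ the segment $\{0\}\times[-c,c]$ has no waist, so the quotient is not abelian.

Now also remove the open southwest edge of the diamond from $\mathcal T$. A free segment $\{a\}\times[b,c]$ then has waist $c$ if $b+c\ge0$, and waist $b$ otherwise. The same holds horizontally. So this quotient is abelian, although $\mathcal T$ is neither noncrossing nor closed.

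## 5. Proof of Theorem B

For a free segment $\{a\}\times[b,c]$, define the following elements when they exist.

* $w<a<e$ are the nearest elements $x$ on either side of $a$ for which $\{x\}\times[b,c]$ meets $T$.
* $m_-$ is the least $y\in[b,c]$ with $(w,y)\in T$.
* $m_+$ is the greatest $y\in[b,c]$ with $(e,y)\in T$.

They always exist if $Z=S^1$ and $\mathcal T$ is closed. They satisfy
$$w<a<e\le b\le m_\pm\le c\le\sigma w.$$
Each of $\{e,m_+\}$ and $\{m_-,\sigma w\}$ is a chord of $\mathcal T$ or a single point.

**Lemma 5.1.** *Let $Z$ be arbitrary and suppose $w,e,m_\pm$ exist.*

1. *The segment has a waist if and only if $m_-=m_+$.*
2. *If $\mathcal T$ is maximal noncrossing, then $m_-\le m_+$. If the inequality is strict, then $e=b=m_-$ or $m_+=c=\sigma w$.*

*Proof.* (1) Condition (W1) holds at $m$ exactly when both $(w,m)$ and $(e,m)$ lie in $T$. Given this, (W2) says that $m=m_-$, and (W3) says that $m=m_+$.

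(2) Suppose $m_+<m_-$. Then $(w,m_+)$ is free, so it is crossed by a leaf $(x,y)$ with $w<x<m_+<y<\sigma w$. This leaf crosses neither $\{e,m_+\}$ nor $\{m_-,\sigma w\}$, so $x\le e$ and $y\le m_-$. But $]w,e]\times\,]m_+,m_-]$ is free, a contradiction.

If $m_-<m_+$, the leaves $\{e,m_+\}$ and $\{m_-,\sigma w\}$ cross unless $e=m_-$ or $m_+=\sigma w$. ∎

Now let $Z=S^1$ and let $\mathcal T$ be noncrossing. Draw chords as straight segments in the disc. We use the following standard facts about geodesic laminations (see [CB]).

* If $\mathcal T$ is closed, each complementary region is the interior of the convex hull of a closed set $V\subset S^1$. On each side, a leaf either bounds such a region or is a limit of leaves.
* $\mathcal T$ is maximal if and only if it is closed and all complementary regions are triangles.

In Steps 1–3 we assume that all free segments have waists.

**Step 1: $\mathcal T$ is closed.** Suppose a free point $(a,b)$ is a limit of leaves $(a_j,b_j)$. Then the chord $\{a,b\}$ crosses no leaf. After passing to a subsequence and using the symmetries, we may assume $a\le a_j<b_j<b$. In particular, $b$ has no neighbour in $]a,b[$. Fix $x\in\,]a,b[$.

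Suppose $[u,x]\times\{b\}$ is free for some $u<a$, and let $z$ be its waist. No box $[u,x]\times[b-\varepsilon,b]$ is free, so by (W1), $z$ has neighbours tending to $b$ from below. This contradicts (W2) unless $z=u$. But leaves from $u$ to points just below $b$ cross $\{a,b\}$. So no such $u$ exists, which means that $b$ has neighbours tending to $a$ from below.

Choose neighbours $c<c'<c''$ of $b$ in $]b,\sigma a[$. The segment $\{x\}\times[b,c]$ is free. Put $I=[\sigma^{-1}c'',x]$. Then $I\times\{b\}$ is not free. On the other hand $I\times\,]b,c]$ is free, since its chords cross $\{b,c'\}$. By (W1) the waist is $b$. In (W3) we must have $e=b$, and $(b,c)\in T$ gives a contradiction.

**Step 2: $\mathcal T$ is maximal.** Suppose a complementary region has vertex set $V$ with $|V|\ge4$.

If $V$ is finite, take consecutive vertices $p<q$ and a point $a\in\,]p,q[$. Let $b$ be the vertex after $q$, and $c$ the vertex before $\sigma p$. The segment $\{a\}\times[b,c]$ is free, with $w=p$, $e=q$ and $m_+=b<c=m_-$. This contradicts Lemma 5.1(1).

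If $V$ is infinite, choose vertices $p<a<q<b<b'<c'<c<\sigma p$. The segment $\{a\}\times[b,c]$ is free. Let $m=m_\pm$ be its waist. One of $b',c'$ lies in $]e,m[$ or in $]m,\sigma w[$. It is then separated from the vertex $a$ by a leaf, which is impossible.

**Step 3: (F1) and (F2) hold.** Since $\mathcal T$ is closed, an end of a leaf that is not a fountain has a first or a last neighbour.

Suppose (F1) fails. Up to reflection, some point $b$ has a last neighbour $\sigma w$ and another neighbour $c<\sigma w$. Suppose instead that (F1) holds and (F2) fails. Then there is a leaf $(b,c)$ sharing no end with another leaf, and we put $w=\sigma^{-1}c$.

In both cases $]w,b[\,\times[b,c]$ is free, while $(w,b)$ and $(b,c)$ lie in $T$. For $a\in\,]w,b[$, the segment $\{a\}\times[b,c]$ has $m_-=b<c=m_+$. It has no waist, a contradiction.

**Step 4: the converse.** Let $\mathcal T$ be a fan lamination, and suppose a free segment has no waist. By Lemma 5.1 and reflection, we may assume $e=b=m_-<m_+$. Then $m_+$ and $\sigma w$ are neighbours of $b$.

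As $]w,b[\,\times[b,c]$ is free, $b$ is not a fountain. By (F1), $m_+=\sigma w$, so both equal $c$. The same free rectangle now shows that $c$ is not a fountain. The leaf $\{b,c\}$ violates (F2).

By Theorem A, this proves Theorem B. ∎

**Remark.** For *every* maximal noncrossing set $\mathcal T$, the category $\mathcal C_\pi/\mathcal T$ has kernels and cokernels. Indeed, by Lemma 5.1(2), one of $m_\pm$ always satisfies (W1). Section 4.1 uses only (W1) and the existence of the nearest element $w$, provided we put $W=0$ when $(w,b)\in T$.

**Example.** Take a pants decomposition of a closed hyperbolic surface. Cut each pair of pants into two ideal triangles spiralling to its boundary, and lift to the disc. Along a lift of a pants curve, the spiralling leaves on each side converge to one of its two ends. By Theorem B, the quotient is abelian exactly when, for every pants curve, both sides choose the same end.

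## 6. Proof of Theorem C

Let $\mathcal T$ be a fan lamination and $\mathcal A=\mathcal C_\pi/\mathcal T$.

**Lemma 6.1.** *Let $\ell=\{p,q\}$ be a leaf with $p$ a fountain. All leaves sufficiently close to $\ell$ end at $p$. If $q$ is a fountain, then $\ell$ bounds two triangles and $q$ is isolated in $N(p)$. Otherwise $q$ is a limit of $N(p)$ from both sides.*

*Proof.* Choose $s<q<t$ in $N(p)$. A chord close to $\ell$ that does not end at $p$ crosses $\{p,s\}$ or $\{p,t\}$. This proves the first claim.

If both ends are fountains, it follows that $\ell$ is isolated, so it bounds two triangles. If $q$ is not a fountain, then $\ell$ bounds no triangle by (F1). So it is a limit of leaves from both sides. ∎

### 6.1 The functor

For a leaf $\ell=(p,q)$ with $p$ a fountain, define its two *sides* by
$$I_\ell=\begin{cases}]p,q[&\text{if $q$ is a fountain,}\\ ]p,q]&\text{otherwise,}\end{cases}\qquad J_\ell=\,]q,\sigma p[.$$
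We also view them as arcs of $S^1$. A common end of two leaves is a fountain, so it belongs to none of their sides. Hence:

$(*)$ For two distinct leaves, the sides facing away from each other are disjoint.

The rectangle $R_\ell=I_\ell\times J_\ell$ is free. It is also maximal. Indeed, a larger free rectangle would lie in $[p,q]\times[q,\sigma p]$. It could not have a fountain end of $\ell$ in either factor, nor $q$ in both factors.

Let $\ell_\varepsilon$ be the rotation of $\ell$ by $\varepsilon$. Following the infinitesimal Auslander–Reiten translation of [IT2], define
$$\Phi X(\ell)=\varinjlim_{\varepsilon\downarrow0}\operatorname{Hom}_{\mathcal A}(\ell_\varepsilon,X).$$
Rotations are automorphisms of $\mathcal C_\pi$, and the transition maps are natural in $\ell$. So we get a functor $\Phi:\mathcal A\to\operatorname{Mod}\Lambda$. By Proposition 4.3, $\Phi X(\ell)=H_{R_\ell}(X)$, and $\Phi$ is exact.

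For a chord $X\notin\mathcal T$, let $\Sigma(X)$ be the set of leaves having one end of $X$ in each side. This is the support of $\Phi X$. The rectangles of all leaves at a fountain $p$ lie in $\{p<x<y<\sigma p\}$, which contains at most one lift of $X$. So basis morphisms between members of $\Sigma(X)$ act as the identity, and
$$\Phi X=k_{\Sigma(X)}.$$

By maximality $X$ crosses a leaf, so $\Sigma(X)\ne\emptyset$. An exact functor that kills no nonzero object is faithful. Hence $\Phi$ is faithful.

### 6.2 Each $\Sigma(X)$ is a string

*(S1).* Call two leaves crossing $X$ equivalent if they are joined by a chain of such leaves in which consecutive ones share an end.

Each interior point of $X$ lies on a leaf or inside a triangle. Assign to it the class of that leaf, or of the edges of that triangle which cross $X$. By Lemma 6.1 this assignment is locally constant. So there is only one class.

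Any other member of $\Sigma(X)$ has the form $\{p,q\}$, where $q$ is not a fountain and $X=(q,b)$ with $q<b<\sigma p$. By Lemma 6.1, $X$ crosses some leaf $\{p,t\}$ with $t$ slightly greater than $q$. This proves (S1).

*(S2).* If $p$ is an end of $X$, the set in question is empty. Otherwise write $X=(a,b)$ with $p<a<b<\sigma p$. By Lemma 6.1 we can take
$$s=\inf\{t\in N(p):t>a\},\qquad s'=\min\{t\in N(p):t\ge b\}.$$

*(S3).* The outer sides of the three edges of a triangle are disjoint, and $X$ has only two ends.

### 6.3 Each string is some $\Sigma(X)$

Let $\Sigma$ be a string. Write $\Sigma_p$ for the set of its leaves ending at $p$, called a *fan*. Call $p$ a *pivot* if $|\Sigma_p|\ge2$. If $\Sigma$ is a single leaf, declare one of its fountain ends to be the pivot. By (S1), every member of $\Sigma$ ends at a pivot.

Suppose both ends of $\ell=\{p,q\}\in\Sigma$ are pivots. Then $\ell$ bounds two triangles. If $\Sigma_p$ has a leaf on one side of $\ell$, then by (S2) it contains the other edge at $p$ of the triangle on that side. The same holds for $q$. By (S3), $\Sigma_p$ and $\Sigma_q$ lie on opposite sides of $\ell$. In particular, $\ell$ is an extreme leaf of both fans.

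It follows from this and (S1) that the pivots form a sequence $(p_i)$ indexed by an interval of $\mathbb Z$. Consecutive fans share the leaf $\{p_i,p_{i+1}\}$ and lie on opposite sides of it. Order $\Sigma$ linearly, fan after fan. Each $\ell\in\Sigma$ then has a *forward side* $F_\ell$, and these sides decrease along $\Sigma$.

Define $x_+\in\bigcap_\ell F_\ell$ as follows.

* *There is no last fan.* By Lemma 6.1, the leaves $\{p_i,p_{i+1}\}$ cannot converge to a leaf. So the closed arcs $\overline{F_\ell}$ shrink to a point $x_+$. It lies in every $F_\ell$, because the $p_i$ are distinct.
* *The last fan is given by $N(p)\cap[s,s'[$.* If it is traversed in increasing order, put $x_+=s'$. Otherwise put $x_+=\sup\{t\in N(p):t<s\}$. In both cases $\{p,x_+\}$ is a leaf. By Lemma 6.1, $x_+$ lies in the forward side of $\{p,t\}$ exactly when $t<s'$, respectively $t\ge s$.

Define $x_-$ in the same way using the backward direction, and put $X=\{x_-,x_+\}$. Then $X\notin\mathcal T$ and $\Sigma\subset\Sigma(X)$.

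For $\lambda\in\Sigma(X)$, let $F_\lambda$ be its side containing $x_+$. Since leaves do not cross, these sides are linearly ordered by inclusion. If $\lambda$ lies between two members of $\Sigma$, it lies between two leaves of one fan. It then ends at the pivot of that fan, and belongs to $\Sigma$ by (S2).

It remains to exclude that $\lambda$ lies beyond all of $\Sigma$, say in the forward direction. This is impossible if there is no last fan, since the arcs $F_\ell$ shrink to a point.

If there is a last fan, with pivot $p$, then the choice of $x_+$ shows that $\lambda$ does not end at $p$. So $p\notin\overline{F_\lambda}$. If $x_+$ is interior to $F_\lambda$, then $\lambda$ crosses $\{p,x_+\}$. Otherwise $x_+$ is a non-fountain end of $\lambda$, and $\lambda=\{p,x_+\}$ by (F1). Both are impossible. Hence $\Sigma=\Sigma(X)$.

### 6.4 Fullness

Let $X,Y$ be chords and $\ell\in\Sigma(X)\cap\Sigma(Y)$. Choose lifts $X=(a,b)$ and $Y=(x,y)$ in $R_\ell$.

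**Claim.** A homomorphism $\Phi X\to\Phi Y$ is determined by its value at $\ell$.

Let $P$ and $Q$ be the coordinatewise minimum and maximum of $X$ and $Y$. The nonzero map $g:P\to Q$ factors through both $X$ and $Y$.

Let $\lambda\ne\ell$ lie in $\Sigma(X)\cap\Sigma(Y)$. By $(*)$, one side of $\lambda$ is disjoint from a side of $\ell$, say from $I_\ell$. That side contains $b$ and $y$, and the other contains $a$ and $x$. So $X$ and $Y$ lie in the same $\gamma$-translate of $R_\lambda$, and $\Phi g$ is nonzero at $\lambda$.

Thus $\Sigma(X)\cap\Sigma(Y)$ is the support of $\Phi(\operatorname{im}g)$. By (3.1) and §6.2, it satisfies (S1). A homomorphism has equal scalar values on any two common leaves that share an end. The claim follows.

Now let $\varphi:\Phi X\to\Phi Y$ be nonzero. Choose $\ell$ with $\varphi_\ell\ne0$, and rescale so that $\varphi_\ell=1$. If $X\le Y$, the claim gives $\varphi=\Phi(X\to Y)$.

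Otherwise, by transposition, we may suppose $y<b$. We derive a contradiction. Precomposing with $(\min(a,x),b)\to X$, we may assume $a\le x$. The claim gives
$$\varphi\circ\Phi\big((a,y)\to X\big)=\Phi\big((a,y)\to Y\big),\qquad \Phi\big(Y\to(x,b)\big)\circ\varphi=\Phi\big(X\to(x,b)\big).$$
Let $m$ be the waist of $\{a\}\times[y,b]$.

If $m>y$, take $w$ from (W2). Then $(w,y)\to X$ is zero, while $(w,y)\to Y$ is not. Precomposing the first identity with $\Phi((w,y)\to(a,y))$ contradicts faithfulness.

If $m=y$, take $e$ from (W3). Then $e>x$, and $Y\to(e,b)$ is zero while $X\to(e,b)$ is not. Postcomposing the second identity with $\Phi((x,b)\to(e,b))$ again contradicts faithfulness.

So $\Phi$ is full. This proves Theorem C(1). ∎

### 6.5 Counting the quotients

There are at most $2^{\aleph_0}$ closed sets of chords. For the lower bound we use the following invariant of $\mathcal A$: the set of order types of those subobject lattices that are chains. Only indecomposable objects, and zero, can contribute.

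Suppose a string has two consecutive pivots, joined by $\ell$. Their fans lie on opposite sides of $\ell$. So, in the orders of the sets $N(p)$, the leaf $\ell$ is least in both fans or greatest in both.

Cut the string at $\ell$, keeping $\ell$ in both halves in the first case and in neither half in the second. Both halves are strings, and they give incomparable submodules. So the subobject lattice is not a chain.

For a string consisting of a single fan $N(p)\cap[s,s'[$, the subobjects in $\mathcal A$ correspond to the sets $N(p)\cap[s,t[$ with $t\in N(p)\cap[s,s']$. Hence the invariant is the set of order types of closed bounded intervals in the ordered sets $N(p)$.

Identify $S^1$ with $\mathbb R\cup\{\infty\}$. Let $E\subset\mathbb R$ be closed and unbounded in both directions, with every point either isolated or a two-sided limit. Join $\infty$ to every point of $E$. For each complementary interval of $E$, add the chord spanning it and the chords spanning all intervals obtained from it by repeated bisection. The result is a fan lamination with $N(\infty)=E$, and with $N(p)\cong\mathbb Z$ for every other fountain $p$.

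For $\eta\in\{0,1\}^{\mathbb N}$, choose such a set $E_\eta$ of order type
$$(\mathbb Z+B_1+\mathbb Z+B_2+\cdots)+1+\mathbb Z,$$
where $B_i$ is a point if $\eta_i=0$ and a nondegenerate closed real interval if $\eta_i=1$.

The order type of an interval from the first copy of $\mathbb Z$ to the summand $1$ determines $\eta$. Each $E_\eta$ has countably many connected components, and so has only countably many order types of closed intervals. Therefore each value of the invariant occurs for at most countably many $\eta$. This proves Theorem C(2). ∎

## 7. Proof of Theorem D

Add the chords $\{n,n+1\}$ to $\mathcal T$. This gives a maximal noncrossing set in $\mathcal C(\mathbb Z)$ with the same quotient. Every leaf lies in one of $]-\infty,p]$, $[p,q]$ and $[q,\infty[$. Every integer other than $p$ and $q$ has finitely many neighbours.

Suppose $q\ge p+2$. Take $a<p$ and consider the free segment $\{a\}\times[q-1,q]$. The arc running from $q+1$ through infinity to $a$ contains neighbours of $q$ but none of $q-1$. By (W1), a waist would have to be $q$. Then (W2) would give a largest integer neighbour of $q$, which does not exist. So the quotient is not abelian.

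Suppose $q=p+1$. Consider a free segment, given by a point $a$ and an arc $B=[b,c]$ with $b\ne c$. By reflection assume $a\le p$. Let $N$ be the set of all neighbours of points of $B$. Then $B\subset N$ and $a\notin N$.

If $w,e,m_\pm$ exist, then $e<b$ and $c<\sigma w$, because consecutive integers are neighbours. Lemma 5.1 then gives a waist. There are three cases.

1. *$B$ is finite and contains neither $p$ nor $q$.* Then $N$ is finite, so $w,e,m_\pm$ exist.

2. *$B$ is infinite or contains $p$.* Then $N$ contains $p$ and arbitrarily negative integers. So $w$ and $e$ exist, as integers with $w<a<e\le p$. Since $w$ has finitely many neighbours, $m_-$ exists. Every nonempty set of neighbours of $e$ has a last element in the cyclic order starting at $e$, including when $e=p$. So $m_+$ exists.

3. *$B$ is finite and contains $q$ but not $p$.* Then $B=[q,c]$ and $a<p$. We check that $q$ is a waist. Since $q$ is a right fountain, an arc containing $a$ and no neighbour of $q$ lies in $]-\infty,p[$. Such an arc avoids $N$, which gives (W1). Condition (W2) is vacuous, and (W3) holds with $e=p$.

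So every free segment has a waist, and the quotient is abelian by Theorem A. ∎
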